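\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\p}{\partial}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}

\title{Reversibility of $SLE_\kappa$ beyond $\kappa=8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler and Yearwood showed that for $\kappa\le4$ the $SLE_\kappa$ hull of prescribed capacity between two real points has the same law in both directions. We prove this for every $\kappa>0$ and every rule for growing the hull from its two ends. We also determine all the parameters for which whole-plane $SLE_\kappa(\rho)$, with or without spiral, is reversible. For $\kappa>8$ this happens exactly when $\rho=0$, which settles a problem left open by Ang and Yu.
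\end{abstract}

\section{Introduction}\label{intro}

Let $\kappa=2/a>0$. Chordal Schramm--Loewner evolution ($SLE_\kappa$) is the random curve in the upper half plane $\Half$ whose mapping-out functions solve
\begin{equation}\label{loewner}
\dot g_t(z)=\frac{a}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
with $U$ a standard Brownian motion. Its hull at time $t$ has half-plane capacity $at$. Whole-plane $SLE_\kappa$ is the analogous curve between two points of the sphere, and the $SLE_\kappa(\rho)$ variants have a drift coming from a force point. We refer to \cite{lawler,ig1,ig4} for background.

These definitions single out one endpoint, and reversibility is the question of whether the law depends on that choice. Chordal $SLE_\kappa$ is reversible for $\kappa\le4$ by Zhan \cite{zhan}, for $4<\kappa<8$ by Miller and Sheffield \cite{ig3}, and for $\kappa=8$ by \cite{lsw}. For $\kappa>8$ it is not \cite{ig4}. Force points are treated in \cite{ig2,ig3,zhan-multi,yu}, and other proofs for $\kappa\le4$ were found by Lawler and Yearwood \cite{ly} and by Xie \cite{xie}. Whole-plane $SLE_\kappa$ is reversible for $\kappa\le4$ by \cite{zhan-wp} and for $\kappa\le8$ by \cite{ig4}. Ang and Yu \cite{ay} proved it for $\kappa>8$, as Viklund and Wang \cite{vw} had conjectured. They state as open the case of whole-plane $SLE_\kappa(\rho)$ with $\kappa>8$ and $\rho\in(-2,\frac\kappa2-4]\setminus\{0\}$.

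This paper has two results. Theorem \ref{thm1} removes the restriction on $\kappa$ from the fixed-capacity theorem of \cite{ly}. For $4<\kappa<8$ it gives a proof without the Gaussian free field that the hull is reversible, which was a goal set in \cite{ly}. For $\kappa\ge8$ the statement itself is, to our knowledge, new. Theorem \ref{thm2} is a complete classification for the whole-plane curves. Its new parts are the failure of reversibility throughout the open range above, the same failure for $4<\kappa\le8$ and $\rho<\frac\kappa2-4$, and the reversibility of $SLE_\kappa$ with spiral for $\kappa>8$. The arguments run as follows.

\begin{itemize}
\item For each polynomial in the coefficients of the final map we construct one polynomial that is a martingale whichever end is growing. Kyt\"ol\"a and Kemppainen \cite{kk} introduced this strategy, but in their setting only finitely many moments exist; see also \cite{kemp}. Our construction rests on a case of Dub\'edat's commutation relation \cite{dub}.
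\item Fixing the capacity, an idea we take from \cite{ly}, gives the diameter of the hull Gaussian tails. The moments then exist and determine the law.
\item In the whole plane, adding a spiral amounts to weighting a long piece of the curve by its winding. This weight is symmetric under reversal up to tight errors, so the spiral has no effect on reversibility.
\item When $\rho\le\frac\kappa2-4$ the curve fills arcs of its own past, and it does so at a set of times of dimension $\frac12-\frac{\rho+2}\kappa$. If the curve is reversible, these arcs lie on the frontier of the reversed curve. The chordal theorems of \cite{ig1,ig3,ig4} then give a second formula for the dimension, and the two agree for only one $\rho$. Boundary filling is also the obstruction in the chordal result \cite[Theorem 1.3]{ig3}.
\end{itemize}

Section \ref{prelim} defines the processes and states the theorems. Section \ref{comm} contains the commutation relation. Theorems \ref{thm1} and \ref{thm2} are proved, independently of each other, in Sections \ref{main1} and \ref{main2}. Four lemmas are postponed to Section \ref{final}.

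Constants may depend on all fixed parameters. Chordal curves are parametrized by capacity, and $\dim$ denotes Hausdorff dimension.

\section{$SLE$ from $x_1$ to $x_2$ and from $0$ to $\infty$}\label{prelim}

Fix $x_1<x_2$ and $t_0>0$. Let $X$ be the Bessel bridge of dimension $4a+1$ from $x_2-x_1$ to $0$ in time $t_0$, so that
\begin{equation}\label{bridge}
dX_t=\left[\frac{2a}{X_t}-\frac{X_t}{t_0-t}\right]dt+dW_t
\end{equation}
for a standard Brownian motion $W$. If $\kappa>8$, the bridge also vanishes before time $t_0$ and is instantaneously reflected. Since the dimension exceeds $1$, the function $1/X_t$ is integrable and \eqref{bridge} holds with no local time term.

\begin{definition}
For $\kappa>0$, let $\mu^\#(x_1,x_2;t_0)$ and $\mu^\#(x_2,x_1;t_0)$ be the laws of the solutions of \eqref{loewner} on $[0,t_0]$ driven, respectively, by
\[ U_t=x_2+\int_0^t\frac{a\,ds}{X_s}-X_t\qquad\text{and}\qquad U_t=x_1-\int_0^t\frac{a\,ds}{X_s}+X_t .\]
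\end{definition}

For $\kappa<8$ this is the definition of \cite{ly}. It describes $SLE_\kappa$ from one point to the other, stopped on disconnecting its target from infinity and conditioned to have capacity $at_0$. For every $\kappa$ it is $SLE_\kappa(2)$ conditioned to meet its force point at time $t_0$.

We also allow both ends to grow. Let $B^1,B^2$ be independent Brownian motions in some filtration. A \emph{schedule} is a pair of progressively measurable processes $p_1,p_2\ge0$ with $p_1+p_2=1$. Consider continuous adapted processes with $U^j_0=x_j$ and $X=U^2-U^1\ge0$ that satisfy
\begin{equation}\label{two}
\begin{gathered}
dU^j_t=(-1)^j\left[\frac a{X_t}-\frac{p_j(t)X_t}{t_0-t}\right]dt+\sqrt{p_j(t)}\,dB^j_t,\qquad j=1,2,\\
\dot g_t(z)=\sum_{j=1}^2\frac{a\,p_j(t)}{g_t(z)-U^j_t},\qquad g_0(z)=z.
\end{gathered}
\end{equation}
Then $X$ solves \eqref{bridge} whatever the schedule. The choices $p_1\equiv1$ and $p_1\equiv0$ give the two measures above, and $p_1=1_{[0,r]}$ gives the interpolating measures of \cite{ly}.

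\begin{theorem}\label{thm1}
For every $\kappa>0$, $x_1<x_2$ and $t_0>0$, the law of the map $g_{t_0}$ in \eqref{two} does not depend on the schedule. In particular, $g_{t_0}$ has the same law under $\mu^\#(x_1,x_2;t_0)$ and $\mu^\#(x_2,x_1;t_0)$.
\end{theorem}

For $\kappa<8$ the capacity of the unconditioned hull has the same law in both directions \cite[Section 2]{ly}, so integrating over $t_0$ gives reversibility of that hull. For $\kappa\le4$ the hull determines the curve. For $\kappa>4$ the theorem concerns the hull only.

The coefficient $2a$ in \eqref{bridge} is the only one that works. If it is replaced by $q>0$, integration by parts shows that the first driving function satisfies
\[ \E\int_0^{t_0}U_t\,dt=\frac{(x_1+x_2)t_0}2+\Big(a-\frac q2\Big)\E\int_0^{t_0}\frac{t_0-t}{X_t}\,dt .\]
The last term changes sign for the second driving function, and $a\int_0^{t_0}U_t\,dt$ is the coefficient of $z^{-2}$ in $g_{t_0}$.

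We turn to the whole plane. Let $\rho>-2$ and $\nu\in\R$. Let $\theta_t$, $t\in\R$, be the stationary diffusion on $[0,2\pi]$, instantaneously reflected at the endpoints, in the system
\begin{equation}\label{theta}
d\theta_t=\Big[\frac{\rho+2}2\cot\frac{\theta_t}2+\nu\Big]dt+\sqrt\kappa\,dB_t,\qquad
\dot V_t=-\cot\frac{\theta_t}2,\qquad U_t=V_t+\theta_t .
\end{equation}
Here $e^{iV_0}$ is uniform and independent of $\theta$. Whole-plane $SLE^\nu_\kappa(\rho)$ is the solution of
\[ \dot g_t(z)=g_t(z)\,\frac{e^{iU_t}+g_t(z)}{e^{iU_t}-g_t(z)},\qquad \lim_{t\to-\infty}e^tg_t(z)=z .\]
The parameter $\nu$ is the spiral and $e^{iV_t}$ is the force point. The chain is generated by a continuous curve $\eta$ with $\eta(-\infty)=0$ and $\eta(\infty)=\infty$ \cite{ig4}. Thus $g_t$ maps $D_t$, the component of the complement of $\eta[-\infty,t]$ in the sphere that contains $\infty$, onto $\{|z|>1\}$. By stationarity the last visit to $0$ cannot occur at a finite time, so $\eta(t)\ne0$ for $t\in\R$. We call $\eta$ \emph{reversible} if the time reversal of $1/\eta$ has the law of $\eta$ modulo increasing reparametrization.

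\begin{theorem}\label{thm2}
Let $\kappa>0$, $\rho>-2$ and $\nu\in\R$. Whole-plane $SLE^\nu_\kappa(\rho)$ is reversible if and only if one of the following holds:
\begin{itemize}
\item $\kappa\le4$;
\item $4<\kappa\le8$ and $\rho\ge\frac\kappa2-4$;
\item $\kappa>8$ and $\rho=0$.
\end{itemize}
\end{theorem}

\section{Polynomial commutation relation}\label{comm}

We work with real polynomials in variables $s,c,X,b_1,b_2,\dots$, allowing negative powers of $X$ and $s$ in intermediate formulas. The variable $s$ stands for the remaining time, $y_1=c-X/2$ and $y_2=c+X/2$ stand for the driving points, and the formal series $G=z+\sum_{n\ge1}b_nz^{-n}$ stands for the conformal map. The derivatives in $y_1$ and $y_2$ are $\p_1=\frac12\p_c-\p_X$ and $\p_2=\frac12\p_c+\p_X$.

Let $\cV_1,\cV_2,\cS$ be the derivations that annihilate $s,c,X$ and act on the $b_n$, coefficient by coefficient, through
\[ \cV_jG=au_j,\qquad \cS G=\frac a2(u_1^2+u_2^2),\qquad\text{where } u_j=\frac1{G-y_j}.\]
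The generator of \eqref{two} is $p_1\cM_1+p_2\cM_2$, where
\[ \cM_j=\cL_j-\p_s-(-1)^j\frac Xs\,\p_j,\qquad \cL_j=\frac12\p_j^2+\frac{2a}X\p_X+\cV_j .\]
We use the sums and differences
\begin{align*}
\cL&=\tfrac12(\cL_1+\cL_2)=\tfrac18\p_c^2+\tfrac12\p_X^2+\frac{2a}X\p_X+\tfrac12(\cV_1+\cV_2),\\
\cD&=\cL_2-\cL_1=\p_c\p_X+\cV_2-\cV_1,\\
\cH&=\tfrac s2(\cM_1+\cM_2)=s\cL-s\p_s-X\p_X,\\
\cN&=s(\cM_2-\cM_1)=s\cD-X\p_c .
\end{align*}

\begin{lemma}\label{commute}
We have $[\cH,\cN]=(2asX^{-2}-1)\,\cN$.
\end{lemma}

\begin{proof}
Since $u_2-u_1=Xu_1u_2$,
\[ [\cV_1,\cV_2]G=-a^2Xu_1^2u_2^2=-\frac{a^2}X(u_1^2+u_2^2)+\frac{2a^2}{X^2}(u_2-u_1).\]
Hence $[\cV_1,\cV_2]=-\frac{2a}X\cS+\frac{2a}{X^2}(\cV_2-\cV_1)$. Also $[\p_X,\cD]=[\p_c,\cL]=\cS$, and $\p_j$ commutes with $\cV_{3-j}$. This gives Dub\'edat's relation
\[ [\cL,\cD]=[\cL_1,\cL_2]=\Big[\frac{2a}X\p_X,\cD\Big]+[\cV_1,\cV_2]=\frac{2a}{X^2}\,\cD ,\]
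as well as
\[ [\cL,X\p_c]=\p_X\p_c+\frac{2a}X\p_c-X\cS,\qquad [X\p_X,\cD]=-\p_c\p_X+X\cS .\]
Therefore
\begin{align*}
[\cH,\cN]&=s^2[\cL,\cD]-s[\cL,X\p_c]-s[X\p_X,\cD]-s\cD+X\p_c\\
&=\frac{2as^2}{X^2}\cD-\frac{2as}X\p_c-\cN=\Big(\frac{2as}{X^2}-1\Big)\cN.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{poly}
For every polynomial $f$ in $b=(b_1,b_2,\dots)$ there is a polynomial $P(s,c,X,b)$ with $P|_{s=0}=f$ and $\cM_1P=\cM_2P=0$.
\end{proposition}

\begin{proof}
Give $c$ and $X$ weight $1$, and give $b_n$ weight $n+1$. The substitution $X\mapsto-X$ exchanges $\cV_1$ and $\cV_2$. So $\cL$ maps polynomials even in $X$ to polynomials even in $X$, and it lowers the weight by $2$. For $k\ge1$ the operator $k+X\p_X$ multiplies each monomial by a positive number. We can therefore define polynomials $P_k(c,X,b)$, even in $X$, by
\[ P_0=f,\qquad (k+X\p_X)P_k=\cL P_{k-1}.\]
Only finitely many are nonzero, and $P=\sum_k s^kP_k$ satisfies $\cH P=0$.

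It remains to show that $w=\cN P$ vanishes. Write $w=\sum_ks^kw_k$. Each $w_k$ is a polynomial odd in $X$, and $w_0=-X\p_cf=0$. Lemma \ref{commute} gives $\cH w=(2asX^{-2}-1)w$, that is,
\[ (k-1+X\p_X)\,w_k=(\cL-2aX^{-2})\,w_{k-1},\qquad k\ge1.\]
The operator on the left is injective on polynomials odd in $X$. By induction every $w_k$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{main1}

{\bf Step 1: the size of the hull.} We can write $X_t=(1-t/t_0)\,Y(tt_0/(t_0-t))$, where $Y$ is a Bessel process of dimension $4a+1$ started at $x_2-x_1$. Comparison with a Bessel process of larger integer dimension gives the $L^n$ bound $\|Y(u)\|_n\le C(1+\sqrt{nu})$ for $n\ge1$. Since $(t_0-t)^{-1/2}$ is integrable, Minkowski's inequality shows that
\[ I:=\int_0^{t_0}\frac{X_t\,dt}{t_0-t}\qquad\text{satisfies}\qquad\|I\|_n\le C\sqrt n .\]
By \eqref{bridge}, $2a\int_0^{t_0}dt/X_t=I-X_0-W_{t_0}$ obeys a bound of the same form. So do the suprema of the martingale terms in \eqref{two}, whose quadratic variations are at most $t_0$. Thus the $U^j$ are continuous on $[0,t_0]$, and
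\[ r:=\sqrt{2at_0}+\max_{j,t}|U^j_t|\qquad\text{satisfies}\qquad \E e^{\lambda r}<\infty\ \text{ for all }\lambda .\]
The Loewner equation confines the hull to the rectangle $|{\rm Re}\,z|\le\max_{j,t}|U^j_t|$, ${\rm Im}\,z\le\sqrt{2at_0}$, and hence to $\{|z|\le r\}$.

{\bf Step 2: moments.} Write $g_t(z)=z+\sum_n b_n(t)z^{-n}$, and take $f,P$ as in Proposition \ref{poly}. As $X_t>0$ for almost every $t$, It\^o's formula shows that
\[ P\big(t_0-t,\tfrac12(U^1_t+U^2_t),X_t,b(t)\big)\]
is a local martingale on $[0,t_0)$. It is continuous at $t_0$. It is also bounded by a polynomial in $r$, because $|b_n(t)|\le C_nr^{n+1}$. Hence
\begin{equation}\label{moments}
\E f(b(t_0))=P\big(t_0,\tfrac12(x_1+x_2),x_2-x_1,0\big),
\end{equation}
and the right side does not involve the schedule.

{\bf Step 3: the moments determine the law.} The inverse map has the Nevanlinna representation
\[ g_{t_0}^{-1}(z)=z-\int\frac{m(dx)}{z-x},\]
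where $m$ is a positive measure of mass $at_0$ carried by $[-2r,2r]$. Inversion of power series shows that each $\int x^k\,m(dx)$ is a universal polynomial in $b(t_0)$. Let $\hat m(\lambda)=\int e^{i\lambda x}m(dx)$. For real $\lambda_1,\dots,\lambda_k$, the power series of $\prod_j\hat m(\lambda_j)$ is absolutely dominated by the integrable variable $(at_0)^k\exp(2r\sum_j|\lambda_j|)$. By \eqref{moments}, $\E\prod_j\hat m(\lambda_j)$ does not depend on the schedule.

The variables $\hat m(\lambda)$ are bounded by $at_0$, and $\hat m(-\lambda)$ is the conjugate of $\hat m(\lambda)$. These expectations therefore determine the joint law of $\hat m(\lambda)$ over rational $\lambda$. That law determines the laws of $m$ and $g_{t_0}$. \qed

\section{Proof of Theorem \ref{thm2}}\label{main2}

For $\kappa>4$ set
\[ \rho_*=\min\Big\{0,\frac\kappa2-4\Big\},\qquad d(\rho)=\frac12-\frac{\rho+2}\kappa .\]
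Chordal $SLE_\kappa(\rho_-;\rho_+)$ runs from $0$ to $\infty$, with force points $0^-$ and $0^+$ unless we say otherwise. We quote the following results.

\begin{itemize}
\item[(F1)] \cite{ig1} If $\rho_\pm>-2$, chordal $SLE_\kappa(\rho_-;\rho_+)$ is a continuous curve tending to $\infty$. Almost surely it avoids $(0,\infty)$ if $\rho_+\ge\frac\kappa2-2$, hits it if $\rho_+<\frac\kappa2-2$, and visits all its points if $\rho_+\le\frac\kappa2-4$. The same holds on the left.

\item[(F2)] \cite[Theorem 1.4, Propositions 7.30--7.32]{ig1} Let $\kappa>4$ and let $\gamma$ be chordal $SLE_\kappa(\kappa;\kappa)$. Let $\Gamma_\pm$ be the boundary in $\Half$ of the component of $\Half\setminus\gamma$ adjacent to $\R_\pm$. These are simple curves from $0$ to $\infty$ with no common arc. The components lying between them, which we call \emph{pockets}, are Jordan domains in the sphere. The curve crosses each pocket during one time interval, going from one of the two points where the sides of the pocket meet to the other. It visits the rest of the closed pocket only during that interval. Given $\Gamma_\pm$, each crossing is an $SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$.

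\item[(F3)] \cite[Theorem 1.2]{ig3}, \cite[Theorem 1.19]{ig4} For $\kappa>4$, the time reversal of chordal $SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ is $SLE_\kappa(\rho_*;\rho_*)$.

\item[(F4)] For $\nu=0$, the whole-plane curve is reversible in the first two cases of Theorem \ref{thm2} \cite[Theorem 1.20]{ig4} and in the third \cite[Theorem 1.1]{ay}. It is not reversible if $\kappa>8$ and $\rho>\frac\kappa2-4$ \cite[Remark 1.21]{ig4}.
\end{itemize}

The theorem follows from the next two propositions. The first reduces it to $\nu=0$, and the second covers every case not listed in (F4).

\begin{proposition}\label{spiral}
Let $\kappa>0$ and $\rho>-2$. If whole-plane $SLE_\kappa^\nu(\rho)$ is reversible for one $\nu$, then it is reversible for all $\nu$.
\end{proposition}

\begin{proposition}\label{rigid}
Let $\kappa>4$ and $-2<\rho\le\frac\kappa2-4$. If whole-plane $SLE^0_\kappa(\rho)$ is reversible, then $\rho=\rho_*$.
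\end{proposition}

\subsection{Proof of Proposition \ref{spiral}}

Give curves modulo reparametrization the uniform spherical metric. Let $\Prob^\nu$ be the law of $\eta$. A tilde denotes the image of a measure under the isometry taking $\eta$ to the reversal of $1/\eta$. Assume that $\tilde\Prob^{\nu_0}=\Prob^{\nu_0}$, and fix $\nu$.

Let $\tau_r$ and $\hat\tau_r$ be the first and last times at which $|\eta|=e^r$. With a continuous branch of the argument, put $w_r=\arg\eta(\hat\tau_r)-\arg\eta(\tau_r)$. The Koebe estimates give
\begin{equation}\label{koebe}
r-\log4\le\tau_r\le r,\qquad |g_t^{-1}(z)-e^tz|\le Ce^t\quad(|z|\ge1).
\end{equation}
We can also choose the branch so that
\begin{equation}\label{wind}
|U_{\tau_r}-\arg\eta(\tau_r)|\le\pi/2\qquad\text{for all }r .
\end{equation}
To see this, let $A_t(z)$ be the branch of $\arg(g_t(z)/z)$ on $D_t$ that vanishes at $\infty$. Its value at the tip is continuous in $t$, because $g_t^{-1}(z)$ is jointly continuous for $|z|\ge1$. So this value equals $U_t-\arg\eta(t)$ for one continuous branch. For $t=\tau_r$ and $|z|>e^r$ we have $A_t(z)=\int\arg(1-\zeta/z)\,\omega(d\zeta)$, where $\omega$ is harmonic measure in $D_t$ from $\infty$. Hence $|A_t(z)|\le\pi/2$, and we let $z$ tend radially to the tip.

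{\bf Step 1: changing the drift on a long interval.} For an interval $I$, let $\Q_I$ be the law obtained from \eqref{theta} with spiral $\nu$ on $I$ and $\nu_0$ off $I$. We take $\theta$ in equilibrium in the remote past and keep the uniform independent phase. Girsanov's theorem and the Markov property show that this again gives a curve from $0$ to $\infty$ that does not return to $0$. Write $\Q_r=\Q_{[-r,r]}$ and let $r\to\infty$.

Under $\Q_r$ and $\Q_{(-\infty,r]}$ the process $\theta$ obeys the same equation after time $-r$. Run the two copies independently until they meet, run them together afterwards, and match the phases. With probability tending to one, the driving points then agree on $[-r/2,\infty)$. On this event the curves are uniformly within $Ce^{-r/2}$ of each other, by \eqref{koebe} at $t=-r/2$.

The measure $\Q_{(-\infty,r]}$ agrees with $\Prob^\nu$ up to time $r$, and under it the law of $e^{-r}\eta(r+\cdot)$ does not depend on $r$. We deduce the following.
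\begin{itemize}
\item Under $\Q_r$, $\inf_{t\ge r}|\eta(t)|\to\infty$ in probability. Hence $\Q_r\to\Prob^\nu$ weakly.
\item The variables $w_r$ are tight under $\Q_r$. Indeed, up to an error tending to zero in probability, $|w_r|$ is at most the oscillation of the argument of the coupled curve between its first visit to radius $e^r/2$ and its last visit to radius $2e^r$.
\item The variables $w_{-r}$ are tight under $\Q_r$. Indeed, $\hat\tau_{-r}<r$ with probability tending to one. Up to time $r$, $\Q_r$ agrees with $\Q_{[-r,\infty)}$, under which the law of $e^r\eta(-r+\cdot)$ does not depend on $r$.
\end{itemize}

{\bf Step 2: comparison with the reversal.} For two families of measures we write $\Q_r\lhd\Q_r'$ (contiguity) if $\Q'_r(E_r)\to0$ implies $\Q_r(E_r)\to0$. Let $\Q_r'$ be the law with spiral $\nu$ on $[\tau_{-r},\tau_r]$ and $\nu_0$ elsewhere. By \eqref{koebe}, the drifts defining $\Q_r$ and $\Q_r'$ differ for a total time of at most $2\log4$. Both relative entropies are therefore bounded, and each family is contiguous to the other.

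Under $\Prob^{\nu_0}$, \eqref{theta} gives
\[ \sqrt\kappa\,dB_t=\Big(1+\frac\rho2\Big)dU_t-\frac\rho2\,d\theta_t-\nu_0\,dt .\]
Let $\lambda=(\nu-\nu_0)(\rho+2)/(2\kappa)$. Girsanov's formula, \eqref{koebe} and \eqref{wind} yield
\[ \frac{d\Q'_r}{d\Prob^{\nu_0}}=c_r\exp\big\{\lambda[\arg\eta(\tau_r)-\arg\eta(\tau_{-r})]+O(1)\big\},\]
where $c_r$ is deterministic and the error is bounded by a constant independent of $r$. Since $\Prob^{\nu_0}$ is reversible, $d\tilde\Q'_r/d\Prob^{\nu_0}$ is given by the same expression with $\hat\tau$ in place of $\tau$. Thus
\[ \log\frac{d\tilde\Q'_r}{d\Q'_r}=\lambda(w_r-w_{-r})+O(1).\]
This is tight under $\Q_r$, hence under $\Q'_r$. It follows that $\Q_r\lhd\Q_r'\lhd\tilde\Q'_r\lhd\tilde\Q_r$.

{\bf Step 3: the limit.} Let $E$ be a closed set with $\tilde\Prob^\nu(E)=0$, and let $E_r$ be closed neighborhoods shrinking to $E$ sufficiently slowly. Weak convergence gives $\tilde\Q_r(E_r)\to0$ and $\liminf\Q_r(E_r)\ge\Prob^\nu(E)$. So $\Prob^\nu(E)=0$, and by regularity $\Prob^\nu\ll\tilde\Prob^\nu$.

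Both measures are invariant under multiplication of the curve by nonzero complex numbers. The measure $\Prob^\nu$ is ergodic for this action, because the curve modulo rotations is a function of the ergodic process $\theta$, and dilation corresponds to a time shift. Hence $\tilde\Prob^\nu$ is ergodic too. The density $d\Prob^\nu/d\tilde\Prob^\nu$ is invariant, so it equals one. \qed

\subsection{Proof of Proposition \ref{rigid}}

From now on $\kappa>4$, $-2<\rho\le\frac\kappa2-4$ and $\nu=0$. A \emph{collision time} is a time at which $\theta_t\in\{0,2\pi\}$.

The \emph{chart} at a stopping time $\sigma$ is the conformal map $f:\Half\to D_\sigma$ that sends $i$ to $\infty$ and $0$ to the tip, extended continuously to the boundary. It \emph{lasts} until the prime end $f(\infty)$ is swallowed. While it lasts, the curve $f^{-1}(\eta(\sigma+\cdot))$, reparametrized by capacity, is locally absolutely continuous with respect to chordal $SLE_\kappa(\rho)$ with the corresponding force point. This follows from the coordinate change of \cite{sw} and Girsanov's theorem. The force point is $0^+$ if $\theta_\sigma=0$. Before the first collision, the curve is also locally absolutely continuous with respect to $SLE_\kappa$. Since $U$ is continuous, for every $t$ the charts at all rational $q<t$ close enough to $t$ last beyond $t$.

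At a collision the chordal curve is on $\R$. Using the charts at rational times, we see that almost surely
\begin{equation}\label{old}
\eta(t)\in\eta(-\infty,t)\quad\text{at every collision time }t .
\end{equation}

We need four lemmas, which are proved in Section \ref{final}. The first computes a dimension, and the second shows that this dimension is a local conformal invariant.

\begin{lemma}\label{hit}
Let $\beta$ be chordal $SLE_\kappa(\rho_-;\rho)$ with $\rho_->-2$, and let $T(x)$ be the time of its first visit to $x$. The following hold almost surely.
\begin{itemize}
\item[(a)] $T$ is strictly increasing on $(0,\infty)$, $T(0+)=0$, and each $x>0$ is swallowed at time $T(x)$. Moreover $\dim T(J)=d(\rho)$ for every nonempty open interval $J\subset(0,\infty)$.
\item[(b)] If $\rho_-=0$, then for every $t>0$ the origin is outside the closure of the unbounded component of $\Half\setminus\beta[0,t]$.
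\end{itemize}
\end{lemma}

\begin{lemma}\label{clock}
Let $\beta,\hat\beta$ be curves generating chordal Loewner chains. Let $\psi$ be conformal on a disk centered at $x\in\R$ and real on its diameter, with $\psi'(x)>0$. Suppose that $\beta$ first visits $x$ at time $t_1>0$, and that $\hat\beta$ first visits $\psi(x)$ at time $s_1>0$. Suppose also that $\hat\beta(s(t))=\psi(\beta(t))$ for $t$ near $t_1$, where $s$ is continuous and strictly increasing and $s(t_1)=s_1$. Then $s$ is bi-Lipschitz on some interval $[t_1,t_1+\delta]$.
\end{lemma}

The third lemma provides a time at which $\eta$ is filling an arc of its past.

\begin{lemma}\label{time}
Condition on the process up to time $0$. After reflecting it in $\R$ if necessary, we can find a stopping time $\sigma>0$ such that the following hold with positive probability: $\theta_\sigma=0$; $\eta(\sigma)\notin\eta[0,\sigma)$; the chart $f$ at $\sigma$ takes the value $\eta(\sigma)$ only at $0$; and $f([0,\epsilon])\subset\eta[-\infty,0]$ for some $\epsilon>0$.
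\end{lemma}

The last lemma places the frontier of an $SLE_\kappa$ path on the boundary of a pocket. For a chordal curve $\gamma$, let $H_t$ be the unbounded component of $\Half\setminus\gamma[0,t]$. Let $\gamma^{(t)}$ be the image of $\gamma(t+\cdot)$ under the centered mapping-out function at time $t$. Call $\gamma$ \emph{good} if it has the pathwise properties of $SLE_\kappa(\kappa;\kappa)$ in (F1) and (F2), and if each reversed crossing, mapped to a curve in $\Half$ from $0$ to $\infty$, satisfies Lemma \ref{hit}(a) on both half-lines with dimension $d(\rho_*)$. By (F2), (F3) and that lemma, $SLE_\kappa(\kappa;\kappa)$ is almost surely good.

\begin{lemma}\label{extend}
Fix $b>0$. For almost every $SLE_\kappa$ path $\alpha[0,b]$ there are an integer $n$ and a path $\gamma[0,n+b]$ with the following properties. First, $\gamma^{(n)}=\alpha$ on $[0,b]$. Second, for every $\epsilon>0$ the path extends to a good curve with $\gamma^{(n+b)}\cap\R\subset(-\epsilon,\epsilon)$.
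\end{lemma}

Assume now that $\eta$ is reversible, and work on the event in Lemma \ref{time}. After null sets are discarded, the rest of the argument is deterministic.

{\bf Step 1: the forward curve.} Let $f$ be the chart at $\sigma$, let $\beta$ be the curve in this chart, and put $z_*=\eta(\sigma)$. By absolute continuity, the conclusions of Lemma \ref{hit} hold for $\beta$ at small times and for small $x$. By part (b), $\beta$ never returns to $0$. Since $0$ is the only preimage of $z_*$, the curve $\eta$ never returns to $z_*$.

{\bf Step 2: the reversed curve.} The reversed curve is thus at a new point at the time corresponding to $\sigma$. By \eqref{old}, it has no collision near that time. Apply Lemma \ref{extend} to its charts at rational times, with rational $b$. We obtain times $0<t_-<\sigma<t_+$ such that the reversal of $\eta[t_-,t_+]$, seen in a chart, is a path $\alpha[0,b]$ as in that lemma. Fix a corresponding path $\gamma[0,n+b]$.

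Let $G_\pm$ be the component of the complement of $\eta[t_\pm,\infty]$ that contains $0$. The two descriptions of $\alpha$ give a conformal map
\[ \Phi:G_+\to H_n\qquad\text{with}\qquad\Phi(G_-)=H_{n+b}.\]
Inside these open domains, $\Phi$ carries the reversal of $\eta[t_-,t_+]$ to $\gamma[n,n+b]$, up to an increasing time change. Because the reversal generates a Loewner chain, $\eta[-\infty,t_\pm]\subset\overline{G_\pm}$. As $z_*\notin\eta[t_+,\infty]$, we have $z_*\in G_+$.

Choose $\epsilon_0>0$ so small that $f([0,\epsilon_0])$ misses $\eta(t_-)$ and lies in
\[ G_+\cap\eta[-\infty,0]\cap\eta[\sigma,t_+).\]
We also require that $\beta$ reach $\epsilon_0$ before the time corresponding to $t_+$, and that Lemma \ref{hit}(a) apply on $(0,\epsilon_0]$. The set $f([0,\epsilon_0])$ is in $\overline{G_-}$ and is disjoint from $G_-$. So, with $F=\Phi\circ f$, the set $A=F([0,\epsilon_0])$ is a compact subset of $H_n\cap\p H_{n+b}$ that misses $\gamma(n+b)$.

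Take $\epsilon$ so small that the inverse of the centered map at time $n+b$ sends $[-\epsilon,\epsilon]$ to a set disjoint from $A$. Extend $\gamma$ to a good curve as in Lemma \ref{extend}. Then $\gamma$ does not visit $A$ from time $n+b$ on. Each of the half-lines $(\epsilon,\infty)$ and $(-\infty,-\epsilon)$ has a connected neighborhood in $\Half$ that avoids $\gamma^{(n+b)}$. The preimages of these neighborhoods lie in the components of $\Half\setminus\gamma$ adjacent to $\R_+$ and $\R_-$. Hence $A\subset\Gamma_-\cup\Gamma_+$.

{\bf Step 3: a local map between the two pictures.} The map $F$ is not constant on any interval, and $\Gamma_\pm$ have no common arc. So there is an open interval $J\subset(0,\epsilon_0)$ such that $F(J)$ is a nondegenerate subarc of one of $\Gamma_\pm$ and is disjoint from the other. Choose $x\in J$ such that $F(x)$ is an interior point of this subarc and the monotone function $T$ is continuous at $x$.

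Near $F(x)$ the set $\Gamma_-\cup\Gamma_+$ coincides with $F(J)$. Also $f(\Half)\cap f(J)=\emptyset$, and $\Phi$ is injective. Therefore, for a small disk $N$ centered at $x$, the set $F(N\cap\Half)$ lies in one component $\Omega$ of $\Half\setminus(\Gamma_-\cup\Gamma_+)$. A curve parametrized by capacity is in $\Half$ at a dense set of times. Applying this to $\beta$ near $T(x)$ shows that $\Omega$ meets $\gamma$, so $\Omega$ is a pocket.

Let $\varphi:\Omega\to\Half$ be a conformal map taking the reversed crossing of $\Omega$ to a curve $\hat\beta$ from $0$ to $\infty$. Then $\psi=\varphi\circ F$ is conformal on $N\cap\Half$, with finite, nonzero, real boundary values on $N\cap\R$. After shrinking $N$, it extends conformally to $N$ by Schwarz reflection. For $t$ near $t_1=T(x)$ we have $\hat\beta(s(t))=\psi(\beta(t))$, with $s$ continuous and strictly increasing.

We claim that $s(t_1)$ is the first visit of $\hat\beta$ to $\psi(x)$. Since $\gamma$ avoids $A$ from time $n+b$ on, an earlier visit would correspond to a time of $\eta$ after $t_-$. At times tending to that visit, $\hat\beta$ is at points $\psi(z_k)$ with $z_k\in N\cap\Half$ and $z_k\to x$. At the corresponding times, $\eta$ is at $f(z_k)\in D_\sigma$. These times are therefore later than $\sigma$, and $\beta$ is then at $z_k$. In the limit $\beta$ visits $x$ before $t_1$, which is impossible.

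{\bf Step 4: comparing dimensions.} By Lemma \ref{clock}, $s$ is bi-Lipschitz on some interval $[t_1,t_1+\delta]$. Let $\hat T$ denote first visit times for $\hat\beta$. Until shortly before $s(t_1)$ the curve $\hat\beta$ stays a positive distance from $\psi(x)$, and after that it follows $\psi\circ\beta$. Since $T$ is continuous at $x$, there is a short interval $J'=(x,x')$ with
\[ T(J')\subset[t_1,t_1+\delta],\qquad \hat T(\psi(J'))=s(T(J')).\]
As $\gamma$ is good, $d(\rho_*)=\dim\hat T(\psi(J'))=\dim T(J')=d(\rho)$. Thus $\rho=\rho_*$. \qed

\section{Proofs of Lemmas \ref{hit}--\ref{extend}}\label{final}

\begin{proof}[Proof of Lemma \ref{hit}]
If $\beta$ hit a point of $(x,\infty)$ before hitting $x>0$, a neighborhood of $x$ would be cut off and $x$ would never be visited. This contradicts (F1). So $T$ is strictly increasing and equals the swallowing time. Scaling gives $T(0+)=0$.

Let $Z$ be the set of times at which the driving function meets the right force point. That point is the image of the rightmost real point of the hull, so $T(x)\in Z$ for all $x>0$. At the first time in $Z$ after a given positive rational, the process restarts with its right force point at $0^+$. It is then locally absolutely continuous with respect to $SLE_\kappa(0;\rho)$, so it hits new points of $(0,\infty)$ immediately. Such times are dense in $Z$, and hence so is the range of $T$.

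The range of a monotone function differs from its closure by a countable set. Therefore $T((x,x'))$ agrees with the nonempty set $Z\cap(T(x),T(x'))$ up to a countable set. At positive times in $Z$ the left force point is away from the driving function. Near such times, by Girsanov's theorem, the gap to the right force point is locally equivalent to a Bessel process of dimension $\delta=1+2(\rho+2)/\kappa<2$. The zero set of that process has dimension $1-\delta/2=d(\rho)$ in every open interval that it meets. This proves (a).

In (b), (F1) and scaling show that $\beta$ hits both half-lines at arbitrarily large times. It tends to $\infty$, so some piece of it separates a neighborhood of $0$ from $\infty$. The event in (b) for a fixed $t$ thus has probability tending to one as $t\to\infty$. By scaling this probability does not depend on $t$, and the events increase with $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clock}]
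Because $t_1$ and $s_1$ are first visits, a small enough disk $N$ centered at $x$ satisfies
\[ \psi(N\cap\beta[0,t_1])=\psi(N)\cap\hat\beta[0,s_1].\]
Let $g,\hat g$ be the centered mapping-out functions at these times. A small half-disk $N'$ at $0$ is mapped by $g^{-1}$ into $N$. It is therefore mapped by $\psi\circ g^{-1}$ into one component of $\Half\setminus\hat\beta[0,s_1]$. This component is the unbounded one, since $\hat\beta$ enters it after time $s_1$. The diameter of $N'$ is mapped into $\hat\beta[0,s_1]\cup\R$.

It follows that $\chi=\hat g\circ\psi\circ g^{-1}$ extends conformally across $0$ by reflection. It carries the mapped-out continuation of $\beta$ to that of $\hat\beta$. By the transformation rule for capacity \cite[Section 4.6]{lawler}, $\dot s(t)=\chi_t'(U_t)^2$ for $t\ge t_1$ close to $t_1$. Here $U$ drives $\beta$, and $\chi_t$ is $\psi$ conjugated by the mapping-out functions at times $t$ and $s(t)$. This derivative is continuous and positive.
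\end{proof}

\begin{proof}[Proof of Lemma \ref{time}]
Since $\kappa>4$, the complement of $D_0$ has interior points, so the continuum $\p D_0$ is not an arc. By Moore's theorem it has at least three non-cut points \cite[Chapter VI]{nadler}. Each corresponds to exactly one prime end \cite[Proposition 2.5]{pomm}. Choose a non-cut point $z_*=g_0^{-1}(e^{iy})$ with $e^{iy}\ne e^{iU_0},e^{iV_0}$. After a reflection we may assume that $U_0-2\pi<y<V_0$.

Write $g_t(e^{iy})=e^{ih_t(y)}$ with $h_0(y)=y$, and let $Y_t=U_t-h_t(y)$. Let $\sigma$ be the swallowing time of $y$, at which $Y$ leaves $(0,2\pi)$. Before $\sigma$, the difference $\Delta=Y-\theta$ is positive and
\[ \dot\Delta_t=\cot(Y_t/2)-\cot(\theta_t/2)\le-\Delta_t/2 .\]
Put $\ell=2\pi-\Delta_0>\theta_0$. As long as $\theta$ stays below $\ell$, $Y$ cannot reach $2\pi$. Let $E$ be the event that $\sigma$ occurs before $\theta$ reaches $\ell$. On $E$ we have $Y_\sigma=\theta_\sigma=0$.

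We check that $E$ has positive probability. If the process starts from $\theta=0$, then by Lemma \ref{hit}(a) there is $\epsilon>0$ such that, with positive probability, the arc of length $\epsilon$ clockwise from the driving point is swallowed before $\theta$ reaches $\ell$. Choose $u$ with $2\pi e^{-u/2}<\epsilon$. The endpoint $0$ is accessible for $\theta$, so with positive probability $\theta$ stays below $\ell$ until its first zero after time $u$. At that time either $y$ has been swallowed or $Y<\epsilon$. The strong Markov property gives $\Prob(E)>0$.

Chordal $SLE_\kappa(\rho)$ with force point $v\ge0$ swallows distinct points of $(v,\infty)$ at distinct times. This follows from Lemma \ref{hit}(a), the Markov property and scaling. By the charts at rational times, almost surely on $E$ no point $y'<y$ is swallowed at time $\sigma$ from the same side as $y$. We also have $0<h_t(y)-h_t(y')\le y-y'$, so points $y'$ close to $y$ are not swallowed from the other side by time $\sigma$. Their images $h_\sigma(y')$ thus fill an interval with right endpoint $U_\sigma$, and
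\[ g_\sigma^{-1}(e^{ih_\sigma(y')})=g_0^{-1}(e^{iy'})\in\eta[-\infty,0].\]
This gives the last assertion of the lemma. Letting $y'\uparrow y$ gives $\eta(\sigma)=z_*$. The only prime end of $D_0$ at $z_*$ is not swallowed before $\sigma$, so $z_*\notin\eta[0,\sigma)$.

Finally, the set $(\p D_0\setminus\{z_*\})\cup\eta[0,\sigma)$ is connected, contains $\p D_\sigma\setminus\{z_*\}$, and is disjoint from $D_\sigma\cup\{z_*\}$. Suppose that two prime ends of $D_\sigma$ lay at $z_*$. A crosscut joining them would close up to a Jordan curve in $D_\sigma\cup\{z_*\}$ with points of $\p D_\sigma\setminus\{z_*\}$ on both sides. This contradicts connectedness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{extend}]
Let $v_-<0<v_+$. Up to time $t$, the law of $SLE_\kappa(\kappa;\kappa)$ with force points $v_\pm$ has density $M_t(v_-,v_+)/M_0(v_-,v_+)$ with respect to $SLE_\kappa$, where
\[ M_t(v_-,v_+)=\big(g_t(v_+)-g_t(v_-)\big)^{\kappa/2}\prod_\pm g_t'(v_\pm)\,|g_t(v_\pm)-U_t| \]
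if neither point has been swallowed, and $M_t=0$ otherwise \cite{sw}. Here we use that the weighted process never swallows its force points.

Let $\epsilon<\min|v_\pm|$. The formula $g_t'(x)=\exp\{-\int_0^ta(g_s(x)-U_s)^{-2}ds\}$ shows that, while $\pm\epsilon$ are not swallowed, each factor of $M_t(v_-,v_+)$ is at least the corresponding factor of $M_t(-\epsilon,\epsilon)$. So the probability that the weighted process has swallowed neither of $\pm\epsilon$ by time $t$ is at least
\[ \frac{\E\, M_t(-\epsilon,\epsilon)}{M_0(v_-,v_+)}=\frac{M_0(-\epsilon,\epsilon)}{M_0(v_-,v_+)}>0 .\]
This bound does not depend on $t$. With positive probability, then, the entire curve meets $\R$ only in $(-\epsilon,\epsilon)$.

Now let $\gamma$ be $SLE_\kappa(\kappa;\kappa)$ with force points $0^\pm$. By the Markov property and the bound just proved, almost every $\gamma[0,n+b]$ has the required good extensions for all $\epsilon$. Given $\gamma[0,n]$, the law of $\gamma^{(n)}[0,b]$ is equivalent to that of $SLE_\kappa$ restricted to the event that the current force points $v_\pm$ are not swallowed by time $b$. By scaling, $\min|v_\pm|\to\infty$ in probability as $n\to\infty$. Hence almost every $\alpha[0,b]$ arises in this way for some $n$.
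\end{proof}

\begin{thebibliography}{99}
\bibitem{ay} M. Ang and P. Yu, Reversibility of whole-plane SLE for $\kappa>8$, arXiv:2309.05176.
\bibitem{dub} J. Dub\'edat, Commutation relations for Schramm--Loewner evolutions, \emph{Comm. Pure Appl. Math.} 60 (2007).
\bibitem{kemp} A. Kemppainen, Stationarity of SLE, arXiv:0910.5832.
\bibitem{kk} K. Kyt\"ol\"a and A. Kemppainen, SLE local martingales, reversibility and duality, arXiv:math-ph/0605058.
\bibitem{lawler} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.
\bibitem{lsw} G. F. Lawler, O. Schramm and W. Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004).
\bibitem{ly} G. F. Lawler and S. Yearwood, A new proof of reversibility of $SLE_\kappa$ for $\kappa\le4$, arXiv:2111.06960.
\bibitem{ig1} J. Miller and S. Sheffield, Imaginary geometry I: interacting SLEs, arXiv:1201.1496.
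\bibitem{ig2} J. Miller and S. Sheffield, Imaginary geometry II: reversibility of $SLE_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$, arXiv:1201.1497.
\bibitem{ig3} J. Miller and S. Sheffield, Imaginary geometry III: reversibility of $SLE_\kappa$ for $\kappa\in(4,8)$, arXiv:1201.1498.
\bibitem{ig4} J. Miller and S. Sheffield, Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees, arXiv:1302.4738.
\bibitem{nadler} S. B. Nadler, \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.
\bibitem{pomm} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{sw} O. Schramm and D. B. Wilson, SLE coordinate changes, \emph{New York J. Math.} 11 (2005).
\bibitem{vw} F. Viklund and Y. Wang, The Loewner--Kufarev energy and foliations by Weil--Petersson quasicircles, \emph{Proc. London Math. Soc.} (2024).
\bibitem{xie} Z. Xie, Uniqueness of generalized conformal restriction measures, arXiv:2611.13809.
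\bibitem{yu} P. Yu, Time-reversal of multiple-force-point chordal $SLE_\kappa(\underline\rho)$, arXiv:2211.04581.
\bibitem{zhan} D. Zhan, Reversibility of chordal SLE, \emph{Ann. Probab.} 36 (2008).
\bibitem{zhan-wp} D. Zhan, Reversibility of whole-plane SLE, arXiv:1004.1865.
\bibitem{zhan-multi} D. Zhan, Time-reversal of multiple-force-point $SLE_\kappa(\underline\rho)$ with all force points lying on the same side, arXiv:1906.06005.
\end{thebibliography}
\end{document}
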